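\documentclass[12pt,DIV10,final]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[english]{babel}
\usepackage[final]{hyperref}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Abs}[1]{\left\lVert#1\right\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\setlist{itemsep=2pt,parsep=2pt,topsep=4pt}

\begin{document}

\title{Regular Languages have Church-Rosser Systems of Singly Exponential Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  \noindent
  \textbf{Abstract.}\,
  This paper determines how large a Church-Rosser system for a regular
  language has to be. Diekert, Kufleitner, Reinhardt, and Walter proved that
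  every homomorphism from a finitely generated free monoid to a finite monoid
  factorizes through a finite, confluent, weight-reducing semi-Thue system of
  finite index. The known bounds on the index were several exponentials apart.
  We show that for $k$ letters and a monoid with $n$ elements, the optimal
  index is $k^{\Theta(n\log^*(nk))}$ in the worst case. The optimal number of
  rules is $k^{\Theta(n)}$, the optimal length of the rules is $\Theta(n^2)$,
  and that of the normal forms is $\Theta(n^2+n\log^* k)$. The upper bounds are
  independent of the weights, and our systems introduce no new groups. The
  lower bounds hold for counting the length modulo~$n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

McNaughton, Narendran, and Otto~\cite{MNO88} call a language Church-Rosser
congruential if it consists of finitely many congruence classes of a semi-Thue
system which is finite, confluent, and length-reducing. Such a system decides
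membership in linear time: one rewrites the input as long as possible and looks
up the result in a table. The cost of storing this procedure is governed by the
number of rules and by the number of congruence classes, which is called the
index.

Whether every regular language has such a system was open for more than twenty
years. Niemann and Waldmann~\cite{NW02} treated several cases, among them the
words of even length. Reinhardt and Th\'erien~\cite{RT03} announced a solution
for group languages, and Diekert, Kufleitner, and Weil~\cite{DKW12} settled the
star-free case. The full answer is the main theorem of Diekert, Kufleitner,
Reinhardt, and Walter~\cite{DKRW15}: for every weighted alphabet $A$, every
homomorphism $\phi:A^*\to M$ to a finite monoid factorizes through a finite,
confluent, weight-reducing system $S$ of finite index. See~\cite{DF17} for a
survey.

That theorem gives no bound on $S$. Its proof is a nested induction in which
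the normal forms of one system become the letters for the next. The size of $S$
was studied by Walter~\cite{Wal17}. For monoids whose subgroups are abelian he
obtained a quadruply exponential upper bound. His systems are even
Parikh-reducing, that is, they reduce all weights at once. He also proved an
exponential lower bound for cyclic groups. He asked for better bounds on both
sides, and he asked which algebraic properties of $M$ can be retained
in~$A^*/S$.

In Theorem~\ref{thm:main} we close the gap. Let $k=\abs{A}\geq2$ and
$n=\abs{M}\geq2$. In the worst case over $\phi$ and the weights, the best
possible values are as follows, with absolute constants.
\begin{center}
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{ll}
    index & $k^{\Theta(n\log^*(nk))}$\\
    length of a longest normal form & $\Theta(n^2+n\log^*k)$\\
    number of rules & $k^{\Theta(n)}$\\
    length of a longest left-hand side & $\Theta(n^2)$
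  \end{tabular}
\end{center}
In particular, the iterated logarithm cannot be removed, not even for two
letters. The index and the number of rules cannot in general be optimized
together. Theorems~\ref{thm:lower} and~\ref{thm:upper} describe the trade-off
between them. In our systems every subgroup of $A^*/S$ embeds into $M$. Hence,
if the subgroups of $M$ belong to some variety of groups, then so do those of
$A^*/S$. Systems with this property were known for trivial groups~\cite{DKW12}
and for abelian groups~\cite{Wal17}.

Two further results explain the scope of these bounds. For a fixed monoid $M$,
an index polynomial in $k$ can always be achieved if and only if $M$ is
aperiodic (Proposition~\ref{prp:aperiodic}). Moreover, the system has to depend
on the weights: a Parikh-reducing system needs index $k^{\Omega(\log\log k)}$
already for $n=2$ (Theorem~\ref{thm:parikh}). We do not determine the optimal
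size of Parikh-reducing systems, nor the constants in the table.

From~\cite{DKRW15} we take two kinds of rules. One shortens high powers of
short words, and the other replaces the text between two marker words by a
fixed representative. In~\cite{DKRW15} the markers are ordered, and rewriting
must not create a larger marker. We choose the markers such that no two of them
can start close to each other in any word whatsoever. Then it does no harm to
create new markers, and neither induction nor local divisors are needed. The
existence of such markers is the idea of Krieger's marker lemma in symbolic
dynamics~\cite{Kri82}. We make them short with the deterministic coin tossing
of Cole and Vishkin~\cite{CV86}, applied at growing scales as in locally
consistent parsing~\cite{MSU97,BGP20}. Conversely, we show that every
Church-Rosser system which counts modulo $n$ has to break symmetry in a similar
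way. This allows us to use Ramsey's theorem as in the lower bounds for local
distributed algorithms; see~\cite{Lin92,NS95}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Words and languages}

We fix an alphabet $A$ with $k\geq2$ letters and an integer $n\geq2$. The
length of a word $u\in A^*$ is $\abs{u}$. A \emph{weighted alphabet} assigns a
positive integer $\Abs{a}$ to each letter, and the \emph{weight} $\Abs{u}$ of a
word is the sum of the weights of its letters. If $w=xuy$, then $u$ is a
\emph{factor} of $w$, and it is \emph{proper} if $xy$ is nonempty. The words
$xy$ and $yx$ are \emph{conjugate}. An integer $p\geq1$ is a \emph{period} of a
word if any two of its letters at distance $p$ agree. A nonempty word is
\emph{primitive} if it is not a power of a shorter word.

We use the following facts from~\cite[Section~1.3]{Lot83}. A word which
commutes with a primitive word $\delta$ is a power of $\delta$. By the theorem
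of Fine and Wilf, a word of length at least $p+q$ with periods $p$ and $q$ has
period $\gcd(p,q)$. If $\delta$ is primitive and $j\geq2$, then the least
period of $\delta^j$ is $\abs{\delta}$, and $\delta$ has only the $j$ obvious
occurrences in $\delta^j$.

A homomorphism $\phi:A^*\to M$ \emph{recognizes} the languages $\phi^{-1}(P)$
for $P\subseteq M$. The regular languages are those recognized with finite $M$.
A \emph{subgroup} of a monoid is a subsemigroup which is a group. A finite
monoid is \emph{aperiodic} if all its subgroups are trivial.

\paragraph{Semi-Thue systems}

A \emph{semi-Thue system} is a set $S\subseteq A^*\times A^*$ of \emph{rules}
$\ell\to r$. A rewriting step replaces a factor $\ell$ by $r$. We say that $u$
\emph{reduces} to $v$ if zero or more steps lead from $u$ to $v$. A word is
\emph{irreducible} if no step applies to it. The rules generate a congruence,
with classes $[u]$ and quotient monoid $A^*/S$. A homomorphism $\phi$
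\emph{factorizes through} $S$ if $\phi(\ell)=\phi(r)$ for all rules.

The system $S$ is \emph{length-reducing} if $\abs{\ell}>\abs{r}$ for all rules,
and \emph{weight-reducing} if $\Abs{\ell}>\Abs{r}$ for all rules. It is
\emph{Parikh-reducing} if it is length-reducing and no letter ever occurs more
often in $r$ than in $\ell$. It is \emph{confluent} if any two congruent words
reduce to a common word. For weight-reducing systems it suffices to check this
for pairs of words obtained from one word by one step each; see~\cite{BO93}. A
finite confluent system is a \emph{Church-Rosser system} if it is
length-reducing, and a \emph{weighted Church-Rosser system} if it is
weight-reducing. In both cases each class contains exactly one irreducible
word, its \emph{normal form}.

The \emph{index} of $S$ is $\abs{A^*/S}$. The \emph{depth} of $S$ is the
maximal length of an irreducible word, and its \emph{width} is the maximal
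length of a left-hand side. A reducible word is \emph{minimal} if all its
proper factors are irreducible. Such a word is a left-hand side.

\begin{lemma}\label{lem:trim}
  Let $T$ be a confluent, weight-reducing, possibly infinite system with
  exactly $I<\infty$ irreducible words. Let $S\subseteq T$ consist of one rule
  $\ell\to r$ for each minimal reducible word $\ell$. Then $S$ is a weighted
  Church-Rosser system with at most $kI$ rules. It has the same irreducible
  words and the same congruence as $T$.
\end{lemma}

\begin{proof}
  Every reducible word has a minimal reducible factor, so the irreducible words
  are the same. Hence $S$ reduces every word to its normal form with respect to
  $T$. Therefore the congruences agree and $S$ is confluent. Finally, each
  left-hand side of $S$ is an irreducible word followed by a letter.
\end{proof}

\paragraph{Iterated logarithms}

We write $\exp x=2^x$ and $\log x=\max\{1,\log_2x\}$, and we denote the
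$s$-fold iterates by $\exp^{(s)}$ and $\log^{(s)}$. The number $\log^*x$ is the
least $s$ with $\exp^{(s)}(1)\geq x$. For this $s$ and $x\geq1$ we have
$\log^{(s)}x=1$. All constants in $O$, $\Omega$, and $\Theta$ are absolute.

\section{Cyclic Groups}\label{sec:cyclic}

This section contains the lower bounds. Throughout, $S$ is a Church-Rosser
system such that the language $L_n=(A^n)^*$ is a finite union of its classes.
This covers every Church-Rosser system of finite index through which the length
homomorphism $A^*\to\Z/n\Z$ factorizes.

For a rule $\ell\to r$, choose $x$ with $\ell x\in L_n$. Then $rx\in L_n$, so
$\abs{\ell}-\abs{r}$ is a positive multiple of $n$. In particular all words
shorter than $n$ are irreducible, and the index is at least $k^{n-1}$;
compare~\cite{Wal17}. The index is finite, because prefixes of irreducible words
are irreducible and $L_n$ contains only finitely many irreducible words.

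Let $f(u)$ be the length of the normal form of $u$. Then
$f(u)\equiv\abs{u}\pmod n$, and the normal form is the only word of length at
most $f(u)$ in the class of~$u$.

\subsection{The number and the length of the rules}

The following lemma provides a point at which appending a block to a normal
form triggers no rule.

\begin{lemma}\label{lem:rise}
  Let $1\leq b\leq n/2$ and $x_1,\ldots,x_{2t}\in A^b$. If $x_1\cdots x_t$ is
  reducible, then $f(x_1\cdots x_{j+1})=f(x_1\cdots x_j)+b$ for some $j$ with
  $t\leq j<2t$.
\end{lemma}

\begin{proof}
  The difference $f(x_1\cdots x_{j+1})-f(x_1\cdots x_j)$ is at most $b$ and
  congruent to $b$ modulo $n$. So it equals $b$ or it is at most $b-n\leq-b$.
  Since $f(x_1\cdots x_t)<tb$, the second alternative cannot hold for all
  $j=t,\ldots,2t-1$.
\end{proof}

\begin{proposition}\label{prp:rules}
  The system $S$ has at least $k^n/n$ rules. Its width and its depth are
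  $\Omega(n^2)$.
\end{proposition}

\begin{proof}
  Every $u\in A^n$ has a reducible power, and left-hand sides have length at
  least $n$. Hence some left-hand side begins with a conjugate of $u$. This
  gives the first assertion.

  Width and depth are at least $n-1$, so we may assume $n\geq5$. Choose $b$
  coprime to $n$ with $n/2-2\leq b\leq n/2$. One can take $(n-1)/2$ if $n$ is
  odd, $n/2-1$ if $4$ divides $n$, and $n/2-2$ otherwise. Let $\delta$ be a
  primitive word of length $b$, and let $t$ be minimal such that $\delta^t$ is
  reducible. Lemma~\ref{lem:rise} yields $j$ with $t\leq j<2t$ and
  $f(\delta^{j+1})=f(\delta^j)+b$. Let $r$ be the normal form of $\delta^j$.
  Both $r\delta$ and $\delta r$ are congruent to $\delta^{j+1}$ and have length
  $f(\delta^{j+1})$. Thus $r\delta=\delta r$, and $r=\delta^i$ for some $i<j$.
  Now $n$ divides $(j-i)b$, so $n\leq j<2t$.

  The word $\delta^{t-1}$ is irreducible. Consequently, a left-hand side
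  occurring in $\delta^t$ meets both the first and the last copy of $\delta$.
  Depth and width therefore exceed $(t-2)b\geq(n/2-2)^2$.
\end{proof}

\subsection{The index}

Let $b=\lfloor n/2\rfloor$, so that $2b\leq n\leq3b$. We call the words in
$B=A^b$ \emph{blocks} and we order them linearly. For $X\subseteq B$ let
$\langle X\rangle$ be the product of the blocks of $X$ in increasing order. A
set $H\subseteq B$ is \emph{$t$-homogeneous} if, for $X\subseteq H$ with
$\abs{X}\leq2t$, the number $f(\langle X\rangle)$ depends only on $\abs{X}$. On
such a set the system cannot break symmetry, and so it cannot rewrite.

\begin{lemma}\label{lem:homogeneous}
  Let $H$ be $t$-homogeneous with $\abs{H}\geq4t$. Then $\langle X\rangle$ is
  irreducible for every $X\subseteq H$ with $\abs{X}=t$.
\end{lemma}

\begin{proof}
  Let $f_j$ be the common value of $f(\langle X\rangle)$ for $\abs{X}=j$, and
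  assume $f_t<tb$. By Lemma~\ref{lem:rise} we have $f_{j+1}=f_j+b$ for some $j$
  with $t\leq j<2t$. Since $j\geq t$, we also have $f_j\leq jb-n$.

  Consider any blocks $x_1<\cdots<x_{2j}$ in $H$. For $0\leq i\leq j$ let $r_i$
  be the normal form of $x_{i+1}\cdots x_{i+j}$. For $i<j$, the words
  $r_ix_{i+j+1}$ and $x_{i+1}r_{i+1}$ are congruent to
  $x_{i+1}\cdots x_{i+j+1}$ and have length $f_{j+1}$. Hence they are equal.
  Combining these $j$ equations gives
  \[
    r_0\,x_{j+1}\cdots x_{2j}=x_1\cdots x_j\,r_j .
  \]
  As $\abs{r_0x_{j+1}}\leq jb$, the word $r_0x_{j+1}$ is a prefix of
  $x_1\cdots x_j$. So $x_{j+1}$ is determined by $x_1,\ldots,x_j$. But if these
  are the $j$ smallest elements of $H$, then $\abs{H}>2j$ leaves at least two
  choices for $x_{j+1}$. This is a contradiction.
\end{proof}

We need Ramsey's theorem in the following form, which is a weak version of the
bound of Erd\H{o}s and Rado~\cite{ER52}. Let $c\geq2$ and $2\leq r\leq h$. If
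the $r$-element subsets of a set with $\exp^{(2r)}(ch)$ elements are colored
with $c$ colors, then there is a subset with $h$ elements all of whose
$r$-element subsets have the same color.

\begin{theorem}\label{thm:lower}
  Let $s,m\geq1$ be integers with $\exp^{(64s)}(m)\leq nk$. If $S$ has at most
  $k^{sn}$ rules, then its index is at least $k^{mn}$.
\end{theorem}

\begin{proof}
  Let $K=\abs{B}=k^b$. Then $nk\leq k^n\leq K^3$ and $\abs{S}\leq K^{3s}$. We
  put
  \[
    t=6s+6,\qquad h=4tm,\qquad Q=\exp^{(4t)}\bigl((t+1)^{2t}(h+2t)\bigr).
  \]
  Since $(t+1)^{2t}(h+2t)\leq\exp^{(2)}(t+m)\leq\exp^{(t+2)}(m)$, we obtain
  \[
    Q^6\leq2^Q\leq\exp^{(5t+3)}(m)\leq nk\leq K^3 .
  \]
  Thus $Q\leq\sqrt K$. Let $R$ be a uniformly random subset of $B$ with $Q$
  elements. A given set of $j$ blocks lies in $R$ with probability at most
  $(Q/K)^j\leq K^{-j/2}$.

  Color each subset $\{x_1<\cdots<x_{2t}\}$ of $R$ by the tuple of the numbers
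  $f(x_1\cdots x_j)$ for $1\leq j\leq2t$. The $j$-th entry has the form $jb-in$
  with $0\leq i\leq t$, so there are at most $(t+1)^{2t}$ colors. Hence $R$ has
  a monochromatic subset with $h+2t$ elements. Its $h$ smallest elements form a
  $t$-homogeneous set $H$, because every subset of $H$ with at most $2t$
  elements can be filled up with the remaining, larger elements.

  Call a set $X$ of $t$ blocks \emph{bad} if $\langle X\rangle=ypz$, where
  $\abs{y}<b$ and $p$ is the prefix of length $(t-1)b$ of a left-hand side.
  Then $\abs{yz}=b$, so there are at most $\abs{S}\,bK\leq K^{3s+2}$ bad sets.
  The probability that $R$ contains one of them is at most
  $K^{3s+2-t/2}=1/K\leq1/2$.

  If $R$ contains no bad set, then $\langle H\rangle$ is irreducible. Indeed,
  an occurrence of a left-hand side of length at most $(t-1)b$ would lie within
  $t$ consecutive blocks, contrary to Lemma~\ref{lem:homogeneous}. An
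  occurrence of a longer one would meet at least $t$ blocks, and the first $t$
  of them would form a bad set.

  So, with probability at least $1/2$, the set $R$ contains $h$ blocks whose
  increasing product is irreducible. If $I$ is the index, then the union bound
  gives $IK^{-h/2}\geq1/2$. We conclude that
  $I\geq K^{h/2-1}\geq K^{3m}\geq k^{mn}$.
\end{proof}

\begin{corollary}\label{cor:lower}
  The index of $S$ is $k^{\Omega(n\log^*(nk))}$, and its depth is
  $\Omega(n\log^*(nk))$.
\end{corollary}

\begin{proof}
  Let $I$ be the index and let $s=\lfloor(\log^*(nk)-1)/65\rfloor$. If $s=0$,
  then the bound $I\geq k^{n-1}$ suffices. Otherwise
  $\exp^{(64s)}(s)\leq\exp^{(65s)}(1)\leq nk$. By Lemma~\ref{lem:trim} we may
  assume $\abs{S}\leq kI$. Either $\abs{S}>k^{sn}$, or Theorem~\ref{thm:lower}
  applies with $m=s$. In both cases $I\geq k^{sn-1}$. The bound on the depth
  $d$ follows from $d\geq1$ and $I\leq k^{d+1}$.
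\end{proof}

\subsection{Parikh-reducing systems}

A Parikh-reducing system can never restore a letter which has disappeared. This
leads to a much stronger dependence on the alphabet.

\begin{theorem}\label{thm:parikh}
  If $S$ is Parikh-reducing, then its index is $k^{\Omega(\log\log k)}$.
\end{theorem}

\begin{proof}
  Let $I$ be the index. Since $I\geq k$, we may assume $k\geq4$. Let
  $a_1\cdots a_k$ be a uniformly random ordering of $A$. Let $C(i,j)$ be the
  set of integers $x\in(i,j]$ such that $a_x$ occurs in the normal form of
  $a_{i+1}\cdots a_j$. No letter occurs there twice, so
  $\abs{C(i,j)}\equiv j-i\pmod n$. A normal form can be computed by reducing a
  factor first. Therefore $C(i',j')\cap(i,j]\subseteq C(i,j)$ whenever
  $i'\leq i\leq j\leq j'$.

  For $h\leq L\leq\sqrt k$ let $F(h,L)$ be the expected size of
  $C(0,L)\cap(0,h]$. This function is non-decreasing in $h$ and non-increasing
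  in $L$. Any $j$ given letters occur in $a_1\cdots a_L$ with probability at
  most $k^{-j/2}$. Hence $\abs{C(0,L)}\geq j$ has probability at most
  $Ik^{-j/2}$. Summing over $j$, we see that $F$ is bounded by
  $D=\lceil2\log_kI\rceil+1$. Let $\beta=100D$, $N=4^{20D}$, and
  $\varepsilon=1/20$. It suffices to show $\beta^N>\sqrt k$, because this gives
  $D=\Omega(\log\log k)$. Assume the contrary.

  We first find a range in which $F$ is almost constant. Give an interval
  $[\alpha,\alpha']\subseteq[0,N]$ with integer endpoints the value
  $F(\beta^\alpha,\beta^{\alpha'})$. Start with $[0,N]$, and pass to the first
  or the third quarter of the current interval as long as this raises the value
  by more than $\varepsilon$. This happens fewer than $20D$ times. The
  endpoints of the quarters of the last interval yield powers $h_0,\ldots,h_4$
  of $\beta$ with $h_{j+1}\geq\beta h_j$ such that $F(h_0,h_1)$ and
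  $F(h_2,h_3)$ are at most $F(h_0,h_4)+\varepsilon$. Write $h=h_0$ and $H=h_1$.
  By monotonicity, the numbers
  \begin{equation}\label{eq:flat}
    F(h,H)\quad\text{and}\quad F(x,y)\ \text{ for }h\leq x\leq h_2,\ h_3\leq y\leq h_4
  \end{equation}
  differ from each other by at most $\varepsilon$.

  Next, start with $L=h_4$, and replace $L$ by $L-i$ with $i\in\{H,H+1\}$ as
  long as this raises $F(L,L)$ by more than $\varepsilon$. Again this happens
  fewer than $20D$ times, so $L-H-1\geq h_4-40DH\geq h_3$ holds throughout. In
  the end,
  \begin{equation}\label{eq:total}
    F(L-i,L-i)\leq F(L,L)+\varepsilon\qquad\text{for }i\in\{H,H+1\}.
  \end{equation}
  Fix $i\in\{H,H+1\}$ and note that $i+h\leq h_2$. We have the inclusions
  \begin{align*}
    C(0,L)\cap(0,h]&\subseteq C(0,H)\cap(0,h],\\
    C(0,L)\cap(0,h]&\subseteq C(0,L)\cap(0,i+h],\\
    C(i,L)\cap(i,i+h]&\subseteq C(i,i+H)\cap(i,i+h],\\
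    C(0,L)\cap(i+h,L]&\subseteq C(i,L)\cap(i+h,L].
  \end{align*}
  In each of the first three, the expected sizes of the two sides differ by at
  most $\varepsilon$, by~\eqref{eq:flat}. In the last one they differ by
  \[
    F(L-i,L-i)-F(h,L-i)-F(L,L)+F(i+h,L),
  \]
  which is at most $2\varepsilon$ by~\eqref{eq:flat} and~\eqref{eq:total}. So
  all four inclusions are equalities with probability at least
  $1-5\varepsilon=3/4$. Writing $Y_j=\abs{C(j,j+H)\cap(j,j+h]}$, we then have
  \[
    Y_0-Y_i=\abs{C(0,L)}-\abs{C(i,L)}\equiv i\pmod n .
  \]
  However, $Y_j$ is a fixed function of the word $a_{j+1}\cdots a_{j+H}$.
  Therefore $(Y_0,Y_H)$ and $(Y_0,Y_{H+1})$ have the same distribution. It
  follows that $Y_0-Y_H$ is congruent to each of $H$ and $H+1$ with probability
  at least $3/4$, which is impossible.
\end{proof}

\section{Arbitrary Finite Monoids}\label{sec:monoids}

We now construct systems which meet the bounds of Proposition~\ref{prp:rules}
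and Corollary~\ref{cor:lower}. The main tool is a set of markers which depends
on $n$ and $A$, but not on the homomorphism or on the weights.

\subsection{Markers}

From now on, a word is called \emph{periodic} if it has a period $p\leq n$.

\begin{lemma}\label{lem:glue}
  If $xy$ and $yz$ are periodic and $\abs{y}\geq2n$, then $xyz$ is periodic,
  and all three words have the same least period. In particular, a word of
  length greater than $2n$ is periodic if all its factors of length $2n+1$ are.
\end{lemma}

\begin{proof}
  Let $p$ and $q$ be the least periods of $xy$ and $yz$. By the theorem of Fine
  and Wilf, $y$ has period $\gcd(p,q)$. Since $\abs{y}\geq\max\{p,q\}$, so do
  $xy$ and $yz$. Hence $p=q$, and this is a period of $xyz$. The second
  assertion follows by induction on the length.
\end{proof}

\begin{lemma}\label{lem:marker}
  For every integer $s\geq1$ there are integers $\mu\geq\lambda\geq4n$ with
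  \[
    \lambda=O(sn)\qquad\text{and}\qquad\mu=O\bigl(n\,(s+\log^{(s)}(nk))\bigr)
  \]
  and a set $\Gamma\subseteq A^\lambda$ of \emph{markers} with the following
  properties.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item\label{m:a} No marker is periodic.
  \item\label{m:b} In every word, two different occurrences of markers start
    more than $n$ positions apart.
  \item\label{m:c} If a word contains no marker, and if it begins and ends with
    periodic words of length $\lambda$, then it is periodic.
  \item\label{m:d} Every word of length $\mu$ contains a marker or a periodic
    word of length $\lambda$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We describe a translation-invariant procedure which selects positions in a
  two-sided infinite word $w\in A^{\Z}$. The \emph{label} of a position $i$ is
  the factor $w[i-n,i+n]$. Let $X_0$ be the set of positions whose label is not
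  periodic. If two positions at distance $p$ with $1\leq p\leq n$ have the same
  label, then this label has period $p$. So distinct elements of $X_0$ at
  distance at most $n$ have distinct labels.

  Let $J$ be minimal with $2^J>n$, and let $d_j=\min\{2^j,n+1\}$. Then
  $d_1+\cdots+d_J<3n$. We define $X_0\supseteq X_1\supseteq\cdots\supseteq X_J$
  such that distinct elements of $X_j$ have distance at least $d_j$. Suppose
  that $X_{j-1}$ is given. Call two of its elements \emph{neighbors} if they
  are distinct and their distance is less than $d_j$. Since $d_j\leq2d_{j-1}$,
  each element has at most one neighbor on either side. The labels form a
  coloring of $X_{j-1}$ with $k^{2n+1}$ colors in which neighbors have
  different colors.

  We reduce the number of colors as in~\cite{CV86}. Given $c$ colors, write
  them as bit strings of length $\lceil\log c\rceil$. For an element $i$, take
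  the first place at which its color differs from the color of its right
  neighbor, or the first place of the string if there is no right neighbor. The
  new color of $i$ consists of this place and the bit which the old color of
  $i$ has there. Two neighbors which choose the same place have different bits
  there. So neighbors still have different colors, and there are
  $2\lceil\log c\rceil$ colors.

  After one such round there are at most $12nk$ colors. For $y\geq1$, the bound
  $c\leq12y$ implies $2\lceil\log c\rceil\leq12\log y$. Hence, after $s+1$
  rounds there are at most $q=\lfloor12\log^{(s)}(nk)\rfloor$ colors. Fix a
  linear order on them. Let $X_j$ consist of the elements of $X_{j-1}$ which
  have no neighbor of larger color. No two of them are neighbors, as required.

  From any element of $X_{j-1}$ we reach $X_j$ by moving fewer than $q$ times
  to a neighbor of larger color. This shows:
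  \begin{enumerate}[label=$(\ast)$]
  \item\label{m:walk} Every element of $X_0$ is joined to an element of $X_J$
    by a walk inside $X_0$ with steps of length at most $n$ and with total
    length less than $3qn$.
  \end{enumerate}
  Whether $i\in X_j$ depends only on the elements of $X_{j-1}$ within distance
  $(s+2)d_j$ of $i$ and on their labels. Hence, whether $i\in X_J$ depends only
  on $w[i-\rho,i+\rho]$, where $\rho=n+3(s+2)n$. Let $\lambda=2\rho+1$, and let
  $\Gamma\subseteq A^\lambda$ be the set such that $i\in X_J$ if and only if
  $w[i-\rho,i+\rho]\in\Gamma$. Let $\mu=\lambda+2(\rho+3qn)$.

  To verify the four properties, we extend a given finite word arbitrarily to a
  word $w\in A^{\Z}$. Property~\ref{m:a} holds because $X_J\subseteq X_0$,
  and~\ref{m:b} holds because $d_J=n+1$.

  For~\ref{m:c}, suppose that $u=w[1,m]$ is not periodic, but that its prefix
  and its suffix of length $\lambda$ are. By Lemma~\ref{lem:glue} there is some
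  $i\in X_0$ with $n<i\leq m-n$. The intervals $[n+1,\lambda-n]$ and
  $[m-\lambda+n+1,m-n]$ do not meet $X_0$, so $i$ lies between them. Each of
  them has more than $n$ elements, so the walk from~\ref{m:walk} cannot cross
  them. It therefore ends at some $i'\in X_J$ between the two intervals. Since
  $\lambda-n\geq\rho$, the marker centered at $i'$ lies inside $u$.

  For~\ref{m:d}, consider the central factor of length $\lambda$ in a word of
  length $\mu$. If it is not periodic, then it contains a position of $X_0$.
  By~\ref{m:walk} there is a position of $X_J$ within distance $3qn$, and the
  marker centered there lies inside the word.
\end{proof}

\subsection{The construction}

The proof of the next theorem uses three sets of rules. The $\Delta$-rules
shorten long periodic factors. The $\Gamma$-rules replace the text between
\emph{any} two markers by a lightest equivalent word, provided that this text
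has at least $n$ letters. If two $\Gamma$-rules overlap and we apply one of
them, then property~\ref{m:b} leaves at least $n$ letters between the two
outermost markers. So one more $\Gamma$-rule applies, and its result does not
depend on the first step. These two sets of rules already give the bounds on
index and depth. The $\Sigma$-rules shorten long stretches which contain
neither a marker nor a long periodic factor. They make most of the
$\Gamma$-rules redundant, and Lemma~\ref{lem:trim} then discards the redundant
ones.

\begin{theorem}\label{thm:upper}
  Let $A$ be a weighted alphabet with $k\geq2$ letters, and let $\phi:A^*\to M$
  be a homomorphism to a monoid with $n\geq2$ elements. Let $s\geq1$ be an
  integer and put $m=s+\log^{(s)}(nk)$. Then $\phi$ factorizes through a
  weighted Church-Rosser system $S$ which is also length-reducing and which has
  the following properties.
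  \begin{enumerate}
  \item The index of $S$ is $k^{O(mn)}$ and its depth is $O(n^2+mn)$.
  \item The system $S$ has $k^{O(sn)}$ rules and its width is $O(n^2+sn)$.
  \item The induced homomorphism $A^*/S\to M$ is injective on every subgroup.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For each $g\in\phi(A^*)$ choose a word $v_g\in\phi^{-1}(g)$ of minimal
  weight. A word of length at least $n$ has two prefixes with the same image,
  so a nonempty factor can be deleted from it without changing its image. Hence
  \begin{equation}\label{eq:rep}
    \abs{v_g}<n,\qquad\text{and}\qquad\Abs{v_{\phi(u)}}<\Abs{u}\ \text{ whenever }\abs{u}\geq n.
  \end{equation}
  For every word $\delta$ there is an integer $e(\delta)$ with
  $1\leq e(\delta)\leq n$ such that for all $i,j\geq n$,
  \begin{equation}\label{eq:power}
    \phi(\delta^i)=\phi(\delta^j)\quad\text{if and only if}\quad i\equiv j\pmod{e(\delta)}.
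  \end{equation}
  The identity $(yx)^{j+1}=y(xy)^jx$ shows that conjugate words have the same
  value of~$e$.

  Take $\lambda$, $\mu$, and $\Gamma$ from Lemma~\ref{lem:marker}. A
  \emph{window} is a word of length $\lambda$. It is \emph{special} if it is a
  marker or periodic, and $\Sigma$ is the set of special windows. Let $\Delta$
  be the set of primitive words of length at most $n$. For $\delta\in\Delta$
  put $t(\delta)=n+2\lceil\lambda/\abs{\delta}\rceil$. We define
  \begin{align*}
    T_\Delta&=\bigl\{\delta^{t(\delta)+e(\delta)}\to\delta^{t(\delta)}\bigm|\delta\in\Delta\bigr\},\\
    T_\Gamma&=\bigl\{\gamma\,u\,\gamma'\to\gamma\,v_{\phi(u)}\,\gamma'\bigm|\gamma,\gamma'\in\Gamma,\ \abs{u}\geq n\bigr\}.
  \end{align*}
  The set $T_\Sigma$ consists of all rules
  \[
    x\,u\,\sigma\to x\,v_{\phi(u)}\,\sigma\qquad\text{with }\abs{x}=\lambda+n,\ \abs{u}=n,\ \sigma\in\Sigma
  \]
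  such that the suffix $\sigma$ is the only occurrence of a special window in
  $xu\sigma$. Let $T=T_\Delta\cup T_\Gamma\cup T_\Sigma$. By~\eqref{eq:rep}
  and~\eqref{eq:power}, the system $T$ is length-reducing and weight-reducing,
  and each rule can be written as
  \begin{equation}\label{eq:shape}
    x\,u\,y\to x\,v\,y\qquad\text{with }\abs{x}=\abs{y}=\lambda\text{ and }\phi(u)=\phi(v).
  \end{equation}
  For the rules in $T_\Delta\cup T_\Sigma$ we have $\abs{v}\geq n$
  in~\eqref{eq:shape}. In particular, $\phi$ factorizes through~$T$.

  \begin{claim}\label{clm:absorb}
    Let $z=\gamma u\gamma'$ with $\gamma,\gamma'\in\Gamma$ and $\abs{u}\geq n$.
    Every word $z'$ obtained from $z$ by one step of $T$ reduces to
    $\gamma v_{\phi(u)}\gamma'$.
  \end{claim}

  \noindent\textit{Proof of Claim~\ref{clm:absorb}.}
  By~\eqref{eq:shape} we have $z'=\gamma u'\gamma'$ with $\phi(u')=\phi(u)$. If
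  $\abs{u'}\geq n$, then one $\Gamma$-rule leads to the desired word. This is
  the case if the step uses a rule in $T_\Delta\cup T_\Sigma$. It is also the
  case if a $\Gamma$-rule is applied to a proper factor of $z$, since
  by~\ref{m:b} more than $n$ letters of $z$ lie outside this factor. Finally,
  if a $\Gamma$-rule is applied to $z$ itself, then
  $z'=\gamma v_{\phi(u)}\gamma'$.~~$\diamond$

  \begin{claim}\label{clm:confluent}
    The system $T$ is confluent.
  \end{claim}

  \noindent\textit{Proof of Claim~\ref{clm:confluent}.}
  Consider two occurrences of left-hand sides in a word. If they share at most
  $\lambda$ positions, then by~\eqref{eq:shape} neither step changes the other
  occurrence, and the two steps commute. So assume that they share more than
  $\lambda$ positions, and let $z$ be the factor covered by them. We show that
  the two results obtained from $z$ reduce to a common word.

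  If both rules are in $T_\Gamma$, then $z$ is a left-hand side of $T_\Gamma$,
  and Claim~\ref{clm:absorb} applies. Suppose that exactly one rule is in
  $T_\Gamma$. Let $\gamma u\gamma'$ be its left-hand side and let $\ell$ be the
  other one. If $\ell$ started before $\gamma$, then it would contain $\gamma$
  followed by a letter. If $\ell$ ended after $\gamma'$, then it would contain
  $\gamma'$ followed by a letter. Both are impossible: a left-hand side of
  $T_\Delta$ contains no marker by~\ref{m:a}, and one of $T_\Sigma$ can contain
  a marker only as a suffix. Hence $z=\gamma u\gamma'$, and
  Claim~\ref{clm:absorb} applies again.

  It cannot happen that one rule is in $T_\Sigma$ and the other in $T_\Delta$,
  since the shared part would contain two occurrences of periodic windows.
  Suppose that both rules are in $T_\Sigma$. The shared part ends with the
  special suffix of one left-hand side. This window lies in the other left-hand
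  side, too, so it is the suffix of both. As both have length $2\lambda+2n$,
  the two steps coincide.

  Finally, let both rules be in $T_\Delta$, given by $\delta$ and $\delta'$. By
  Lemma~\ref{lem:glue}, the word $z$ has period $p=\abs{\delta}=\abs{\delta'}$.
  Thus $\delta$ and $\delta'$ are conjugate, and $e(\delta)=e(\delta')$. Both
  steps turn $z$ into its prefix of length $\abs{z}-p\,e(\delta)$.~~$\diamond$

  \medskip

  Let $\pi=2n^2+2\lambda+2n$. All left-hand sides of $T_\Delta$ have length at
  most $\pi$. Every periodic word is a prefix of a power of some
  $\delta\in\Delta$, so irreducible periodic words are shorter than $\pi$. For
  $r\geq\lambda$ let
  \[
    W(r)=\{xyz\mid\abs{x}\leq r,\ \abs{z}\leq r,\ \abs{y}\leq\pi,\ y\text{ is periodic}\}.
  \]
  There are at most $(\pi+1)k^{n+1}$ choices for $y$. Hence
  $\abs{W(r)}=k^{O(r)}$.

  \begin{claim}\label{clm:irr}
    Every irreducible word has the form $u_1u_2u_3$ with $u_1,u_3\in W(\mu)$
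    and $\abs{u_2}<2\lambda+n$.
  \end{claim}

  \noindent\textit{Proof of Claim~\ref{clm:irr}.}
  First let $u$ be an irreducible word without markers. If it contains no
  periodic window, then $\abs{u}<\mu$ by~\ref{m:d}. Otherwise write $u=xyz$,
  where $y$ extends from the start of the first periodic window to the end of
  the last one. By~\ref{m:c} the word $y$ is periodic, so $\abs{y}<\pi$.
  By~\ref{m:d} the words $x$ and $z$ are shorter than $\mu$. In both cases
  $u\in W(\mu)$.

  If an irreducible word contains a marker, let $u_2$ extend from the start of
  the first marker to the end of the last one. Since no $\Gamma$-rule applies,
  $\abs{u_2}<2\lambda+n$. The parts $u_1$ and $u_3$ before and after $u_2$
  contain no marker.~~$\diamond$

  \medskip

  By Claim~\ref{clm:irr} there are $k^{O(\mu)}$ irreducible words, and they
  have length $O(n^2+\mu)$. Let $S\subseteq T$ be the weighted Church-Rosser
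  system given by Lemma~\ref{lem:trim}. Since $\mu=O(mn)$, it has the first
  property. Since $\lambda=O(sn)$, the second property follows from the next
  claim.

  \begin{claim}\label{clm:rules}
    Every left-hand side $\ell$ of $S$ belongs to $W(2\lambda)$.
  \end{claim}

  \noindent\textit{Proof of Claim~\ref{clm:rules}.}
  The set $W(2\lambda)$ contains all words of length at most $4\lambda$ and all
  left-hand sides of $T_\Delta$. So we may assume that $\ell=\gamma u\gamma'$
  belongs to a $\Gamma$-rule and that $\abs{\ell}>4\lambda$. Recall that all
  proper factors of $\ell$ are irreducible.

  Suppose that $\ell$ has a third occurrence of a marker. Then the prefix of
  $\ell$ ending with it and the suffix starting with it are both shorter than
  $2\lambda+n$. This gives $\abs{\ell}<3\lambda+2n$, a contradiction. Next,
  consecutive occurrences of special windows in $\ell$ start at most
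  $\lambda+2n$ positions apart. Otherwise the second one, together with the
  $\lambda+2n$ letters before it, would be a proper factor of $\ell$ and a
  left-hand side of $T_\Sigma$.

  As $\abs{\ell}>2\lambda+2n$, it follows that $\ell$ contains a periodic
  window. Write $\ell=xyz$, where $y$ extends from the start of the first
  periodic window to the end of the last one. Then $x$ and $z$ have length at
  most $\lambda+2n$, and they are nonempty by~\ref{m:a}. So $y$ is irreducible
  and contains no marker. By~\ref{m:c} it is periodic, and therefore
  $\abs{y}<\pi$.~~$\diamond$

  \medskip

  For the third property, let $G$ be a subgroup of $A^*/S$, and let $[x]\in G$
  have the same image in $M$ as the identity $1_G$. We have to show $[x]=1_G$.
  This is clear if $x$ is empty, so let $x$ be nonempty.

  Suppose that some power of $x$ contains a marker. Since $G$ is finite, there
  is a power $y=y_1\gamma y_2$ of $x$ with $\gamma\in\Gamma$ and $[y]=1_G$. As
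  $\phi(x)=\phi(y)$, the words
  \[
    y^{n+1}xy=y_1\gamma\,(y_2y^nxy_1)\,\gamma y_2\qquad\text{and}\qquad
    y^{n+3}=y_1\gamma\,(y_2y^{n+1}y_1)\,\gamma y_2
  \]
  are rewritten to the same word by $\Gamma$-rules. Hence $[x]=1_G$.

  Now suppose that no power of $x$ contains a marker. By~\ref{m:d} the word
  $x^\mu$ contains a periodic window. Applying~\ref{m:c} inside
  $x^\mu x^2x^\mu$, we see that $x^2$ is periodic. So $x=\delta^i$ for some
  $\delta\in\Delta$. Since $\phi(x)$ is idempotent, $e(\delta)$ divides $i$.
  Thus the $\Delta$-rules reduce $x^{j+1}$ to $x^j$ for large $j$, and again
  $[x]=1_G$.
\end{proof}

\subsection{Two variations}

The proof of Theorem~\ref{thm:upper} uses the size of $M$ only
through~\eqref{eq:rep} and~\eqref{eq:power}. This allows a direct comparison
with the systems for abelian groups in~\cite{Wal17}.

\begin{proposition}\label{prp:abelian}
  Every homomorphism from $A^*$ to a finite abelian group of exponent $e\geq2$
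  factorizes through a Parikh-reducing Church-Rosser system of index
  $k^{O(ke\log^*(ke))}$.
\end{proposition}

\begin{proof}
  It suffices to treat the homomorphism $A^*\to(\Z/e\Z)^A$ which counts each
  letter modulo $e$. Here $v_g$ contains each letter fewer than $e$ times, so
  \eqref{eq:rep} and~\eqref{eq:power} hold for $n=ke$. No word with image $g$
  contains a letter less often than $v_g$ does. Hence all rules in the proof of
  Theorem~\ref{thm:upper} are Parikh-reducing. Take $s=\log^*(nk)$.
\end{proof}

The second variation shows that the term $\log^*k$ is caused by groups.

\begin{proposition}\label{prp:aperiodic}
  Let $M$ be a monoid with $n\geq2$ elements. If $M$ is aperiodic, then for
  every weighted alphabet $A$, every homomorphism $\phi:A^*\to M$ factorizes
  through a weighted Church-Rosser system of depth $O(n^2)$, and hence of index
  $k^{O(n^2)}$. If $M$ is not aperiodic, then for every $k\geq2$ there is a
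  homomorphism $A^*\to M$ which factorizes only through Church-Rosser systems
  of index $k^{\Omega(\log^*k)}$.
\end{proposition}

\begin{proof}
  If $M$ is not aperiodic, map all letters to a generator of a nontrivial
  cyclic subgroup, and apply Corollary~\ref{cor:lower} with the order of this
  subgroup in place of $n$.

  Let $M$ be aperiodic, so that $g^{n+1}=g^n$ for all $g\in M$. For $u\in A^*$,
  let $\bar u$ be the word over the alphabet $M$ obtained by applying $\phi$ to
  each letter. Apply Lemma~\ref{lem:marker} to this alphabet with
  $s=\log^*(n^2)$. Then $\mu=O(n^2)$. Call $u$ periodic, or a marker, if
  $\bar u$ is. Properties~\ref{m:a} to~\ref{m:d} remain true over $A$. We define
  $T_\Gamma$ and $T_\Sigma$ as before.

  Choose one word $\delta$ from each conjugacy class of primitive words of
  length at most $n$ over $\phi(A)$. Let $w_\delta\in A^*$ be a lightest word
  with $\bar w_\delta=\delta^n$. The new $\Delta$-rules are
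  \[
    x\,u\,y\to x\,w_\delta\,y\qquad\text{with }
    \bar x=\bar y=\delta^{\lceil\lambda/\abs{\delta}\rceil}
    \text{ and }\bar u=\delta^j\text{ for some }j>n .
  \]
  They reduce length and weight, their left-hand sides are periodic, and they
  have the form~\eqref{eq:shape} with $\abs{v}\geq n$. So only the last case in
  the proof of Claim~\ref{clm:confluent} changes. In that case both rules
  belong to the same $\delta$, by Lemma~\ref{lem:glue}. Since $\delta$ is
  primitive, $\bar z$ is a power of $\delta$, and $z$ is itself a left-hand
  side $xuy$. Each of the two steps yields either $xw_\delta y$ or a left-hand
  side $xu'y$ with the same $x$ and $y$. Hence the system is confluent.

  Irreducible periodic words are now shorter than $\pi+n$.
  Claim~\ref{clm:irr} holds with this number in place of $\pi$, so the depth is
  $O(n^2)$. Lemma~\ref{lem:trim} completes the proof.
\end{proof}

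\subsection{The main result}

It remains to put the upper and the lower bounds together.

\begin{theorem}\label{thm:main}
  Let $A$ be a weighted alphabet with $k\geq2$ letters, and let $\phi:A^*\to M$
  be a homomorphism to a monoid with $n\geq2$ elements. Then $\phi$ factorizes
  through weighted Church-Rosser systems $S_1$ and $S_2$ of finite index such
  that:
  \begin{enumerate}
  \item $S_1$ has index $k^{O(n\log^*(nk))}$ and depth $O(n^2+n\log^*k)$.
  \item $S_2$ has $k^{O(n)}$ rules and width $O(n^2)$.
  \item Both systems are length-reducing, and all subgroups of $A^*/S_1$ and of
    $A^*/S_2$ embed into $M$.
  \end{enumerate}
  For all $n,k\geq2$, each of the four bounds is optimal up to the implied
  constant if the weight is the length and $\phi$ is the length modulo $n$.
\end{theorem}

\begin{proof}
  For $S_2$ apply Theorem~\ref{thm:upper} with $s=1$. For $S_1$ apply it with
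  $s=\log^*(nk)$, so that $m=s+1$, and note that
  $\log^*(nk)\leq\log^*n+\log^*k+2$. Optimality follows from
  Proposition~\ref{prp:rules} and Corollary~\ref{cor:lower}.
\end{proof}

Two different systems are necessary here. For fixed $s$,
Theorem~\ref{thm:lower} shows that a system for $L_n$ with at most $k^{sn}$
rules has index $k^{\Omega(n\log^{(64s)}(nk))}$, and every fixed iterate of the
logarithm grows faster than $\log^*$. In the other direction, $k^{O(sn)}$ rules
suffice for index $k^{O(n(s+\log^{(s)}(nk)))}$.

Applying Theorem~\ref{thm:main} to a recognizing homomorphism gives the result
for languages.

\begin{corollary}\label{cor:main}
  Let $L$ be a language over $k\geq2$ letters which is recognized by a
  homomorphism to a monoid with $n\geq2$ elements. Then $L$ is a union of
  classes of a Church-Rosser system of index $k^{O(n\log^*(nk))}$. It is also a
  finite union of classes of a Church-Rosser system with $k^{O(n)}$ rules of
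  length $O(n^2)$. For $L=(A^n)^*$ none of these bounds can be improved by more
  than the implied constant.
\end{corollary}

\end{document}
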